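# Cascades of conductivity peaks and dephasing-controlled refrigeration in the Fibonacci chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the Fibonacci chain with voltage-temperature probes have shown several conductivity peaks as a function of dephasing strength, a violation of the Wiedemann-Franz law, and improved refrigeration. We prove stronger forms of all three effects for arbitrarily long chains at large potential strength $u$. For almost every chemical potential in the spectrum, the electric and thermal conductivities have at least $c\ln(1/T)$ peaks at temperature $T$, with peak-to-valley ratios at least of order $u^2$. The peaks are generated by the Cantor hierarchy of the spectrum, as had been conjectured. At a suitable fixed temperature and chemical potential, changing only the dephasing reverses the thermopower and takes the Lorenz ratio from arbitrarily small to arbitrarily large values. The dephased chain refrigerates arbitrarily close to the Carnot limit, with a cooling rate that exceeds that of coherent chains by a power of the length. It also cools at biases where the coherent chain does not cool at all.

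## I. Introduction

A good thermoelectric conductor filters carriers by energy [2]. Quasiperiodic lattices, whose spectra have gaps on every scale, are natural candidates. The standard example is the Fibonacci chain. Real conductors also scatter inelastically, and it matters how much of the spectral structure remains visible in transport when they do.

Chiaracane, Purkayastha, Mitchison and Goold [1] studied this question with Büttiker probes [3–5] on chains of up to 200 sites. They found several maxima of the conductivities as functions of dephasing strength, a violation of the Wiedemann-Franz law, and parameters at which dephasing improves a refrigerator. They conjectured that the fractal spectrum is responsible, and left a microscopic explanation open.

Related work has not supplied one. With Lindblad dephasing, a single peak was found for the Fibonacci chain [6] and two peaks for a chain disordered on alternate sites [7]. Strong dephasing in quasiperiodic chains has been treated analytically with probes [8] and with Lindblad operators [9]. Log-periodic oscillations of a coherent conductance with length were reported in Ref. [10].

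Here we analyze the model of Ref. [1] rigorously at large potential strength. We show that the number of peaks is unbounded, and relate them to the position of the chemical potential in the Cantor set. We then show that the Wiedemann-Franz violation is unbounded in both directions, and deduce two forms of dephasing-enhanced refrigeration. We borrow the atom-molecule decimation of Niu and Nori [11], known facts about the trace map [12–15], and the variational theory of resistor networks [16].

Section II describes the chain and Sec. III the transport coefficients. Section IV bounds coherent transport. Section V introduces dephasing and treats the peaks and the Lorenz ratio. Section VI treats refrigerators, and Sec. VII concludes.

## II. The Fibonacci chain and its spectrum

The one-particle Hamiltonian is

$$H=\sum_{n=1}^{N-1}\big(|n\rangle\langle n+1|+\text{h.c.}\big)+\sum_{n=1}^N v_n|n\rangle\langle n| .$$

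We shift the levels $\pm u$ of Ref. [1] so that $v_n=\lambda=2u$ on $A$ sites and $v_n=0$ on $B$ sites. The words $C_0=B$, $C_1=A$, $C_{k+1}=C_kC_{k-1}$ have Fibonacci lengths $F_k$. A *sample* is any string of $N$ consecutive letters of the limiting word. Put $\varphi=(1+\sqrt5)/2$, and define $\rho\in(0,1)$ by $\rho^{-1}-\rho=\lambda$, so that $\rho\simeq 1/(2u)$. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide absolute constants.

No sample contains $BB$, $AAA$ or $BABAB$. In long samples, $AA$ bonds have frequency $\varphi^{-3}$ and mixed bonds have frequency $2\varphi^{-2}$. Apart from two end pieces of bounded length, a sample consists of blocks $(a,b)=(C_k,C_{k-1})$ arranged in Fibonacci order. This remains true after the regrouping

$$(a,b)\longmapsto(ababa,\ aba),\tag{1}$$

which is conjugate to the cube $(abaab,aba)$ of the Fibonacci substitution.

Let $x_k(E)$ be the trace of the transfer matrix of $C_k$. Then [12]

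$$x_{k+1}=x_kx_{k-1}-x_{k-2},\qquad x_{k+1}^2+x_k^2+x_{k-1}^2-x_{k+1}x_kx_{k-1}=4+\lambda^2.\tag{2}$$

The set $\Sigma_k=\{|x_k|\le2\}$ has $F_k$ bands, and the spectrum is $\bigcap_k(\Sigma_k\cup\Sigma_{k+1})$. For $\lambda\ge8$ we use the following facts [13,14], collected in Secs. 2–4 of Ref. [15].

* Each band of $\Sigma_k$ lies either in $\Sigma_{k-1}$ (type I), or in $\Sigma_{k-2}$ while missing $\Sigma_{k-1}$ (type II).
* Among the bands of $\Sigma_{k+1}$ and $\Sigma_{k+2}$, a type I band contains just one, of type II in $\Sigma_{k+2}$. A type II band contains one of type I in $\Sigma_{k+1}$ and two of type II in $\Sigma_{k+2}$.
* At each such inclusion $|x'|$ grows by a factor between $\Gamma=\frac12\big[\lambda-4+\sqrt{(\lambda-4)^2-12}\big]$ and $2\lambda+22$.

Thus for $E\in\Sigma_k\cap\Sigma_{k'}$ and $k'>k\ge1$,

$$\Gamma^{(k'-k)/2}\le|x'_{k'}(E)/x'_k(E)|\le(2\lambda+22)^{k'-k}.\tag{3}$$

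A point of the spectrum is addressed by a nested sequence of type II bands. A step is *molecular* if it raises $k$ by two. It is *atomic* if it passes through a type I band and raises $k$ by three. "Almost every" will refer to the density of states.

**Lemma 1.** *For almost every $\mu$ and every $\epsilon>0$, the indices $k$ with $|x_k(\mu)|+|x_{k-1}(\mu)|\le\epsilon$ have positive lower density.*

*Proof.* The density of states is the limit of measures giving equal weight to the bands of $\Sigma_n$. By the nesting rules, a type II band of $\Sigma_k$ has weight proportional to $\varphi^{-k}$. The steps are therefore independent, and atomic with probability $\varphi^{-3}$. Atomic runs of any prescribed length occur with positive frequency.

Along such a run, $x_k,x_{k+1},x_{k+3},x_{k+4},\dots$ have modulus at most 2. The invariant in (2) forces $|x_{k+2}|,|x_{k+5}|,\dots\ge\lambda-2$. The recursion gives

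$$x_{k+1}=\frac{x_k+x_{k+3}}{x_{k+2}},\qquad x_{k+3}=\frac{x_{k+1}+x_{k+4}}{x_{k+2}}.$$

Each interior member of the list is thus at most $2/(\lambda-2)$ times its larger neighbor in modulus. The middle pair is exponentially small in the length of the run. ∎

## III. Transport under temperature and voltage biases

We set $e=k_B=1$ and measure currents in units of $2/h$. As in Ref. [1], wide-band leads of unit coupling are attached to sites $1$ and $N$. With $\beta=\Delta T/T$, linear response reads

$$J_e=G(\Delta\mu+\Pi\beta),\qquad J_q=\Pi J_e+K\Delta T,\tag{4}$$

where $\Pi/T$ is the thermopower. The conductivities are $\sigma=NG$ and $\kappa=NK$. The Lorenz ratio is $\mathcal L=\kappa/(\sigma T)$, and the figure of merit is $ZT=\sigma\Pi^2/(\kappa T)$.

We encode both biases in the affine function $\xi(E)=\Delta\mu+\beta(E-\mu)$. All coefficients are then contained in the quadratic form

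$$\Lambda[\xi]=N(\Delta\mu\,J_e+\beta J_q)=\sigma(\Delta\mu+\Pi\beta)^2+T\kappa\beta^2.\tag{5}$$

The thermal window is $w(E)=[4T\cosh^2((E-\mu)/2T)]^{-1}$.

## IV. Subdiffusive coherent transport

Without probes, $\Lambda[\xi]=N\int w\,\xi^2\tau\,dE$, where $\tau(E)$ is the transmission. We need a bound valid for all $\mu$ and $T$. It is a Thouless-type estimate, in the spirit of Ref. [17].

**Proposition 1.** *Let $u\ge6$, and let the sample be a cyclic shift of $C_k$. Then*

$$\int\tau\,dE\le C_uN^{-\alpha},\qquad\alpha=\frac{\ln\Gamma}{2\ln\varphi}-1>1.$$

*Proof.* Let $D_{i,j}$ be the determinant of $E-H$ on sites $i,\dots,j$. Then $x_k=D_{1,N}-D_{2,N-1}$ and $D_{2,N}D_{1,N-1}-D_{1,N}D_{2,N-1}=1$. Hence

$$\tau^{-1}=\Big|D_{1,N}+\tfrac i2(D_{2,N}+D_{1,N-1})-\tfrac14D_{2,N-1}\Big|^2\ge\tfrac12+D_{1,N}^2+\tfrac1{16}D_{2,N-1}^2\ge\frac{1+x_k^2}{17}.$$

The zeros $E_i$ of $x_k$ are real and simple. Separating the residues by sign, write $1/x_k=f_+-f_-$. Each $f_\pm$ is a sum of simple poles with positive residues, of total $c_\pm$. Boole's identity [18] states that $\{|f_\pm|>s\}$ has length $2c_\pm/s$, so $\int\min(1,f_\pm^2)\,dE=4c_\pm$. By (3),

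$$\int\frac{dE}{1+x_k^2}\le8\sum_i\frac1{|x_k'(E_i)|}\le C_uF_k\Gamma^{-k/2}.$$

Finally, $F_k\asymp\varphi^k$, and $\Gamma>\varphi^4$ for $u\ge6$. ∎

## V. Dephasing

### A. Probes as a resistor network

Every site now carries a probe of coupling $\gamma_d=2\eta$. With $z=E+i\eta$, the Green function is

$$\mathbf G=\big(z-H+\tfrac i2|1\rangle\langle1|+\tfrac i2|N\rangle\langle N|\big)^{-1},\qquad\|\mathbf G\|\le1/\eta .$$

Label the leads $0$ and $N+1$. The transmission $\tau_{nm}$ between two terminals is the product of their couplings and the squared modulus of $\mathbf G$ between their sites. For sites $n\le m$,

$$\mathbf G_{nm}=\mathbf G_{nn}\,g_{n+1}\cdots g_m,\quad g_j=\frac1{z-v_j-g_{j+1}},\quad\mathbf G_{nn}=\frac1{z-v_n-\tilde g_{n-1}-g_{n+1}}.\tag{6}$$

Here $\tilde g$ obeys the reflected recursion, $g_{N+1}=\tilde g_0=-i/2$, and all other $g_j,\tilde g_j$ have modulus at most $1/\eta$. In particular, on bounded energy intervals, transmissions over a bounded distance have positive lower bounds independent of $N$.

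In linear response, terminal $n$ has occupation $f+w\xi_n$, where $f$ is the equilibrium Fermi function and $\xi_n$ is affine in $E$. The leads have $\xi_0=\xi$ and $\xi_{N+1}=0$. The conditions that no probe draws charge or heat are the stationarity equations of

$$\Lambda[\xi]=N\min_{\xi_1,\dots,\xi_N\ \text{affine}}\ \sum_{n<m}\int w\,\tau_{nm}(\xi_n-\xi_m)^2\,dE.\tag{7}$$

For a numerical profile $\chi$ with $\chi_0=1$ and $\chi_{N+1}=0$, put $\mathcal E_E(\chi)=\sum_{n<m}\tau_{nm}(\chi_n-\chi_m)^2$. Its minimum is $1/\mathcal R(E)$, where $\mathcal R$ is the resistance of the network with conductances $\tau_{nm}(E)$. Minimizing (7) separately at each energy gives a lower bound, and inserting $\xi_n=\chi_n\xi$ gives an upper bound:

$$N\int\frac{w\,\xi^2}{\mathcal R(E)}\,dE\le\Lambda[\xi]\le N\int w\,\xi^2\,\mathcal E_E(\chi)\,dE.\tag{8}$$

Let $\psi^\mp$ solve $\psi_{n+1}+\psi_{n-1}=(z-v_n)\psi_n$, with $\psi^-_0=-\frac i2\psi_1^-$, $\psi^+_{N+1}=-\frac i2\psi^+_N$ and unit Wronskian. Then $\tau_{nm}=l_nr_m$ for $n<m$. For the probes, $l_n=\gamma_d|\psi_n^-|^2$ and $r_m=\gamma_d|\psi_m^+|^2$. For the leads, $l_0=|\psi^-_1|^2$ and $r_{N+1}=|\psi^+_N|^2$.

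At *cut* $k$, between $k$ and $k+1$, define $L_k=\sum_{n\le k}l_n$ and $R_k=\sum_{m>k}r_m$. The flux $j_k=\operatorname{Im}(\psi_{k+1}\bar\psi_k)$ satisfies $j_k-j_{k-1}=\eta|\psi_k|^2$. Hence $L_k=2j_k(\psi^-)$ and $R_k=-2j_k(\psi^+)$.

A *frame* is a choice of coordinates $(p,q)$ obtained from $(\psi_k,\psi_{k+1})$ by a fixed matrix in $SL(2,\mathbb R)$. It preserves the flux $\operatorname{Im}(q\bar p)$ and the Wronskian. The admittances $y^\mp=\mp iq^\mp/p^\mp$ have positive real parts, and

$$L_kR_k=\frac{4\operatorname{Re}y^-\operatorname{Re}y^+}{|y^-+y^+|^2}\le1.\tag{9}$$

**Lemma 2.**

(a) *For $k\ge2$, $L_k\ge(1+\eta^2)L_{k-1}$. Consequently $\tau_{nm}\le(1+\eta^2)^{2-(m-n)}$.*

(b) *For any cuts $0=k_0<\dots<k_\nu=N$,*

$$\mathcal R\le\frac1{L_NR_N}+\sum_{i=1}^\nu\frac1{L_{k_{i-1}}R_{k_i}}.$$

(c) *Let $\chi$ drop by $1/\nu$ at each of $\nu$ cuts, with $L_{k_{i+1}}\ge(1+\delta)L_{k_i}$. Then*

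$$\mathcal E_E(\chi)\le\frac{1+2/\delta}{\nu}\max_iL_{k_i}R_{k_i}.$$

*Proof.* (a) For $\psi^-$ we have $\eta|\psi_{k-1}|^2\le j_{k-1}\le|\psi_k\psi_{k-1}|$. So $j_{k-1}\le|\psi_k|^2/\eta$, which gives the first claim. The second follows from $\tau_{nm}\le L_nR_{m-1}\le L_n/L_{m-1}$.

(b) Let $V$ be the minimizing profile and $I=1/\mathcal R$ its current. Put

$$V_k^-=\sum_{n\le k}l_nV_n/L_k,\qquad V_k^+=\sum_{m>k}r_mV_m/R_k.$$

Kirchhoff's law at $k$ reads $r_kL_{k-1}(V^-_{k-1}-V_k)=l_kR_k(V_k-V^+_k)=:I_k$. The current across cut $k$ is

$$I=L_{k-1}R_k(V^-_{k-1}-V_k^+)+I_k.$$

Both terms have the sign of $I_k$, so both are nonnegative. Thus $V^-_{k-1}-V_k\le I/(L_{k-1}R_k)$, and

$$V^-_{k-1}-V^-_k=\frac{l_k}{L_k}(V^-_{k-1}-V_k)\le\frac I{R_k}\Big(\frac1{L_{k-1}}-\frac1{L_k}\Big).$$

Sum over each segment, using that $R_k$ decreases. The boundary values $V_0^-=1$ and $V_N^-=I/(L_NR_N)$ give the result.

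(c) Expanding the squares gives $\mathcal E_E=\nu^{-2}\sum_{i,i'}L_{k_{\min(i,i')}}R_{k_{\max(i,i')}}$. Now sum the geometric series. ∎

### B. A cascade of conductivity peaks

**Theorem 1.** *There is $u_0$ such that the following holds for $u\ge u_0$ and almost every $\mu$. There are lengths $\ell_j\to\infty$ and dephasing strengths*

$$\gamma_j^+>\gamma_j^0>\gamma_j^->\gamma_{j+1}^+,\qquad\gamma_j^-\ge e^{-C'j},$$

*with $C'=C'(u,\mu)$. If $0<T\le(\gamma_j^-/2)^2$, then for all sufficiently long samples both $X=\sigma$ and $X=\kappa/T$ satisfy*

$$X(\gamma_j^\pm)\gtrsim\ell_ju^{-2},\qquad X(\gamma_j^0)\lesssim\ell_ju^{-4}.\tag{10}$$

*Hence at small $T$, in all sufficiently long samples, each conductivity has at least $c(u,\mu)\ln(1/T)$ local maxima in $\gamma_d$.*

The bounds are uniform over samples, so they also hold for sample-averaged conductivities.

To prove the theorem we treat a block of sites as a single bond. In a given frame, write its transfer matrix $(p,q)\mapsto(p',q')$ as

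$$q=hp'-dp,\qquad q'=d'p'-hp.\tag{11}$$

The admittance $y^-$ is carried from left to right by

$$y\mapsto-id'+\frac{h^2}{y-id}.\tag{12}$$

The admittance $y^+$ is carried from right to left by the same map with $d$ and $d'$ exchanged. Normalizing the Wronskian at the exit of the block gives

$$L_{\rm in}R_{\rm out}=\frac{4|h|^2\operatorname{Re}y^-_{\rm in}\operatorname{Re}y^+_{\rm out}}{\big|(y^-_{\rm in}-id)(y^+_{\rm out}-id')+h^2\big|^2}.\tag{13}$$

Call a pair of blocks $(a,b)$ *regular at scale $t$*, for a given $z$, if in a common frame

$$|h_a|\asymp\rho t,\quad|h_b|\asymp t,\quad|d|,|d'|\lesssim\eta,\quad\sum_{n\in\text{block}}|\psi_n|^2\gtrsim|p|^2+|p'|^2.\tag{14}$$

The last two conditions apply to both blocks and to all solutions $\psi$. By the flux identity, the last one implies $\operatorname{Im}d,\operatorname{Im}d'\gtrsim\eta$. It also implies that every admittance leaving a block has real part $\gtrsim\eta$.

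**Lemma 3.** *For small $\rho$ there are $\epsilon(\rho)>0$ and $n_0(\rho)$ with the following property. Suppose $|x_k(\mu)|+|x_{k-1}(\mu)|\le\epsilon$. Apply (1) $n_0$ times to $(C_k,C_{k-1})$, and put $m=k+3n_0-1$. Then $\mu\in\Sigma_m$, and the resulting pair is regular at a scale $t\asymp1/|x_m'(\mu)|$ whenever*

$$\rho^4t\le\eta\le\rho^2t,\qquad|E-\mu|\le\eta .$$

*Proof.* We first work at $z=\mu$, then perturb.

*Vanishing traces.* Suppose $x_k=x_{k-1}=0$. Both transfer matrices are elliptic. Choose a frame in which their fixed points lie on the imaginary axis and

$$M_b=\pm\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad M_a=\pm\begin{pmatrix}0&1/r\\-r&0\end{pmatrix},\qquad0<r\le1.$$

By (2), $r+1/r=\sqrt{4+\lambda^2}$, so $r=\rho$. Thus $d=d'=0$ and $s=-h_a/h_b=\pm\rho$.

For real solutions, write the *mass* of block $a$ as $\sum\psi_n^2=a_Lp^2+2a_\times pp'+a_Rp'^2$, and likewise for $b$. These forms are nonnegative and not both zero.

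Consider the solution with $p=1$ at the left end of a regrouped block and $p=0$ at its right end. At successive block boundaries it takes the values $(1,0,s,0)$ in $aba$ and $(1,0,s,0,s^2,0)$ in $ababa$. The solution with the ends exchanged is its mirror image. So (1) preserves $d=d'=0$, multiplies both $|h|$ by $\rho^2$, and acts on the masses by

$$b_L\mapsto a_L+\rho^2(a_L+b_R),\qquad a_L\mapsto a_L+(\rho^2+\rho^4)(a_L+b_R),$$

together with the same rules with $L$ and $R$ exchanged. The cross terms obey

$$b_\times\mapsto2sa_\times+s^2b_\times,\qquad a_\times\mapsto3s^2a_\times+2s^3b_\times .$$

The map on the four diagonal entries is nonnegative and primitive. Its Perron eigenvalue exceeds 1, and the entries of its Perron vector agree up to a factor $1+O(\rho^4)$. The cross terms contract. After $n_0(\rho)$ steps, both mass forms therefore have eigenvalues within 10% of a common number. This holds uniformly in the initial masses.

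*Small traces.* For nonzero small traces choose the frame in the same way. By (2), the matrices tend to those above as $\epsilon\to0$. Normalized initial masses form a compact set, and $n_0$ regroupings act continuously on matrices and masses. Take $\epsilon(\rho)$ small and rescale $(p,q)\to(cp,q/c)$. With $t=|h_b|$, the final blocks then have

* mass eigenvalues in $[\frac12,2]$;
* $\rho t/2\le|h_a|\le2\rho t$;
* $|d|,|d'|\le\rho^6t$.

The final $b$ is a cyclic shift of $C_m$, and its trace $(d+d')/h$ is small. So $\mu\in\Sigma_m$.

*Complex energy.* Fix one of the two blocks and rescale temporarily so that $|h|=1$ at $z=\mu$. Let $t_*\asymp\rho t$ or $t$ be its previous hopping modulus. For solutions at energy $\mu$, write $\psi_n=e_n^{\mathsf T}Y_0$ with $Y_0=(p,q)^{\mathsf T}$. The matrix $Q=\sum e_ne_n^{\mathsf T}$ has both eigenvalues $\asymp1/t_*$.

At energy $z$, variation of constants gives

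$$\psi_n=e_n^{\mathsf T}Y_{n-1},\qquad Y_n=\big[1+(z-\mu)\Omega e_ne_n^{\mathsf T}\big]Y_{n-1},\qquad\Omega=\begin{pmatrix}0&-1\\1&0\end{pmatrix},$$

and the outgoing vector is $M(\mu)$ times the last $Y_n$. Since $|z-\mu|\operatorname{tr}Q\lesssim\eta/t_*\lesssim\rho$, we have $|Y_n-Y_0|\lesssim(\eta/t_*)|Y_0|$. Therefore

$$M(z)=M(\mu)+O(\eta/t_*),\qquad\sum|\psi_n|^2\gtrsim|Y_0|^2/t_*.$$

Undoing the rescaling gives (14). Finally, $M_b(\mu)=\pm\Omega+O(\rho^6)$ in its rescaled frame, so $|x_m'(\mu)|=|\operatorname{tr}(M_b\Omega Q)|\asymp1/t$. ∎

**Lemma 4.** *Let $(a,b)$ be regular at scale $t$, with $\eta\le\rho^2t$ and $\rho$ small. Then $(ababa,aba)$ is regular at scale $\rho^2t$, with constants depending only on the previous ones.*

*Proof.* Match $q$ at the interior block boundaries using (11). This gives a tridiagonal system for the interior values of $p$, with a matrix $W$ of size $n=2$ or $4$. Its diagonal is $O(\eta)$. Its off-diagonal entries are $-h_b$, or $(-h_b,-h_a,-h_b)$. Hence $|\det W|\asymp t^n$.

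A corner diagonal cofactor is a tridiagonal determinant of odd size, so it is $O(\eta t^{n-2})$. The new coefficients are

$$d=d_a-h_a^2(W^{-1})_{11}=O(\eta),\qquad h=h_a^2(W^{-1})_{1n},$$

and similarly for $d'$. Thus $|h|\asymp\rho^2t$ for $aba$ and $|h|\asymp\rho^3t$ for $ababa$. The last condition in (14) is inherited from the first and last sub-blocks. ∎

*Proof of Theorem 1.* Take a pair $(a,b)$ from Lemma 3, with scale $t$ and length $\ell=|b|$. Denote its next two regroupings by $(a',b')$ and $(a'',b'')$. All these blocks have lengths $\asymp\ell$. Set

$$\gamma^+=2\rho^2t,\qquad\gamma^0=2\rho^3t,\qquad\gamma^-=2\rho^4t,$$

and first consider $|E-\mu|\le\eta$.

*Peaks.* At $\gamma^+$ or $\gamma^-$, one or two applications of Lemma 4 give a pair that is regular at scale $\eta$. By (12), admittances at interior boundaries of these blocks satisfy $|y^\pm|\lesssim\eta$ and $\operatorname{Re}y^\pm\gtrsim\eta$. Equation (13) gives $L_{\rm in}R_{\rm out}\gtrsim\rho^2$ for each interior block.

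Apply Lemma 2(b). By (6), the end segments contribute an amount bounded independently of $N$. For large $N$,

$$N/\mathcal R(E)\gtrsim\rho^2\ell.\tag{15}$$

*Valley.* At $\gamma^0$, the pairs $(a,b)$ and $(a',b')$ are regular at scales $t$ and $\rho^2t$. In each block $a''=a'b'a'b'a'$, place one cut inside the central $a'$, at the position $ab\,|\,aba$.

Follow an admittance inward from either end of $a''$ using (12). Whatever its initial value, $|y-id|\gtrsim\eta=\rho^3t$. Its modulus on leaving the successive blocks is as follows.

| Block just crossed | $a'$ | $b'$ | $a$ | $b$ | $a$ |
|---|---|---|---|---|---|
| Modulus of $y/t$ | $\lesssim\rho^3$ | $\asymp\rho$ | $\asymp\rho$ | $\asymp\rho^{-1}$ | $\lesssim\rho^3$ |

At the chosen cut, $y^-$ has crossed four of these blocks and $y^+$ has crossed five. By (9), $L_kR_k\lesssim\rho^4$.

On entering the first $b'$, the flux of $\psi^-$ is $\lesssim\eta|p|^2$. Inside that block it increases by $\gtrsim\eta|p|^2$. So $L$ grows by a factor $1+\delta$, with $\delta\gtrsim1$, between consecutive chosen cuts. There are $\asymp N/\ell$ cuts, and Lemma 2(c) gives

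$$N\mathcal E_E(\chi)\lesssim\rho^4\ell.\tag{16}$$

At every other energy, Lemma 2(a,c) and (9) give $N\mathcal E_E(\chi)\lesssim\ell/\eta^2$ for the same profile, when $\eta\le1$.

*Finite temperature.* Put $\|\xi\|^2=\Delta\mu^2+T^2\beta^2$ and let $T\le\eta^2$. The integral of $w\xi^2$ over $|E-\mu|\le\eta$ is $\asymp\|\xi\|^2$. Over the complement it is $\lesssim e^{-1/(2\eta)}\|\xi\|^2$. Take $t$ small enough that $\eta^{-2}e^{-1/(2\eta)}\le\rho^4$. Then (8), (15) and (16) give

$$\Lambda[\xi]\gtrsim\rho^2\ell\|\xi\|^2\ \text{ at }\gamma^\pm,\qquad\Lambda[\xi]\lesssim\rho^4\ell\|\xi\|^2\ \text{ at }\gamma^0.$$

By (5), $\sigma$ is the value of $\Lambda$ at $(\Delta\mu,\beta)=(1,0)$, and $T\kappa$ is its minimum over $\Delta\mu$ at $\beta=1$. This proves (10).

*Counting.* Lemma 1 supplies admissible indices $k$ with positive lower density. By (3), the scale $t\asymp1/|x_m'|$ decreases between two geometric rates in $k$. Keep a subsequence $k_j=O(j)$, with a large first term and gaps larger than a constant depending on $u$. Then the intervals $[\gamma_j^-,\gamma_j^+]$ are disjoint and $\gamma_j^-\ge e^{-C'j}$.

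For large $u$, (10) forces a local maximum between consecutive valleys. At temperature $T$, the estimates apply to all $j\le c\ln(1/T)$. ∎

Each sufficiently long atomic run in the address of $\mu$ thus produces a valley between two high points. This establishes, at strong potential, the spectral origin of the peaks conjectured in Ref. [1].

The peak heights also diverge with $j$, although the coherent chain is subdiffusive. The scaling law $\sigma\sim\gamma_d^{(\alpha-1)/(\alpha+1)}$ of Ref. [19], used in Ref. [1], therefore cannot hold uniformly in temperature.

### C. Unbounded violation of the Wiedemann-Franz law

We now choose

$$T=\lambda/\theta,\qquad\mu=T,\tag{17}$$

with $\theta$ large. The chemical potential lies one $T$ above the $B$ level. The ratio $w(\lambda)/w(0)\asymp e^{-\theta}$ is independent of $\lambda$, so the $A$ level is thermally suppressed.

**Theorem 2.** *Fix a sufficiently large $\theta$ and assume (17).*

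(i) *At $\gamma_d=8/\lambda$, for $\lambda\ge\lambda_0(\theta)$ and all sufficiently long samples,*

$$\Pi<0,\qquad\mathcal L\lesssim\theta^2e^{-\theta},\qquad ZT\gtrsim e^\theta/\theta^2.$$

(ii) *At $\gamma_d=2\sqrt\lambda$, as $N\to\infty$ and then $\lambda\to\infty$,*

$$\frac{\mu+\Pi}\lambda\to\frac1{1+\omega},\qquad\frac{T\kappa}{\lambda^2\sigma}\to\frac\omega{(1+\omega)^2},\qquad\frac1\omega=\frac1\varphi+\frac{w(\lambda)}{w(0)}.$$

*In this limit $\Pi>0$. As $\theta\to\infty$, $ZT\to1/\varphi$ and $\mathcal L\sim\theta^2/\varphi^3$.*

*In both cases $\kappa$ has a positive lower bound independent of $N$.*

By continuity, dephasing alone takes the Lorenz ratio through every value between these extremes.

*Proof of (i).* Here $\eta=4/\lambda$, so $\|\mathbf G\|$ and the $|g_j|$ are at most $\lambda/4$.

*Lower bound on $\sigma$.* For $|E|\le\eta$, Eq. (6) gives $|g_j|\asymp1/\lambda$ on interior $A$ sites. It then gives $|g_j|,|\mathbf G_{jj}|\gtrsim\lambda$ on interior $B$ sites. Consecutive $B$ sites are separated by at most two $A$ sites, so the transmission between them is $\gtrsim\eta^2$.

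Keep only these edges and one connection to each lead. This gives $N/\mathcal R\gtrsim\lambda^{-2}$ for large $N$. By (8),

$$\Lambda[\xi]\gtrsim\lambda^{-2}\int_{-\eta}^{\eta}w\,\xi^2\,dE,\qquad\text{so}\qquad\sigma\gtrsim\lambda^{-3}w(0).\tag{18}$$

The first inequality also bounds $\kappa$ from below.

*Upper bound for the bias $\xi(E)=E$.* Place a cut at the bar in every occurrence of $BAAB\,|\,AB$ not touching the end sites. There are $\nu\asymp N$ such cuts. Let $\chi$ drop by $1/\nu$ at each. By Lemma 2(a), edges to the leads contribute $O(1/N)$ to the upper bound in (8). The other edges contribute $2\eta^2\|[\chi,\mathbf G]\|_2^2$ to $\mathcal E_E$, where $\|\cdot\|_2$ is the Hilbert-Schmidt norm.

Let $n$ run over the $B$ sites just before the bars. Then

$$[\chi,\mathbf G]=\mathbf G[\chi,H]\mathbf G,\qquad\nu[\chi,H]=\sum_n\big(|n\rangle\langle n+1|-|n+1\rangle\langle n|\big).$$

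Insert $z\mathbf G|n\rangle=|n\rangle+\mathbf G|n-1\rangle+\mathbf G|n+1\rangle$ and its transpose. The terms containing $|n+1\rangle\langle n+1|$ cancel, leaving

$$\nu z[\chi,\mathbf G]=\sum_n\big(|n\rangle\langle n+1|\mathbf G+\mathbf G|n-1\rangle\langle n+1|\mathbf G\big)-\text{transpose}.\tag{19}$$

Let $P_1$ project on the isolated $A$ sites $n+1$, and $P_2$ on the pairs $\{n-2,n-1\}$. We claim that $\min(\|P_1\mathbf G\|,\|P_2\mathbf G\|)\le10$ at every energy. This follows from the rows of $\mathbf G^{-1}\mathbf G=1$.

* For $E\le\lambda/2$, $\|P_1\mathbf G\|\le(1+2\|\mathbf G\|)/|z-\lambda|\le2$.
* For $E\ge\lambda/2$, the same estimate bounds by 2 the norm of the rows of $\mathbf G$ at interior $B$ sites. Hence $\|P_1\mathbf G\|\le5/|z-\lambda|$ and $\|P_2\mathbf G\|\le5/\min_\pm|z-\lambda\mp1|$. One of these two bounds is at most 10.

Since $\mathbf G$ is symmetric, (19) now gives $\nu|E|\,\|[\chi,\mathbf G]\|_2\lesssim\|(P_1+P_2)\mathbf G\|_2$.

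By Plancherel's theorem, $\int\|\mathbf G|m\rangle\|^2dE\le\pi/\eta$ for every site $m$. For an interior $A$ site,

$$(z-\lambda)\mathbf G|m\rangle=|m\rangle+\mathbf G|m-1\rangle+\mathbf G|m+1\rangle,$$

so the region $|E-\lambda|>\sqrt\lambda$ contributes only $O(1)$ to that integral. The function $w$ varies on the scale $\lambda/\theta$. For $\lambda\ge\lambda_0(\theta)$ we obtain $\int w\|\mathbf G|m\rangle\|^2dE\lesssim w(\lambda)/\eta$. Equations (5) and (8) then give

$$\sigma(\mu+\Pi)^2+T\kappa=\Lambda[E]\lesssim\eta\,w(\lambda).$$

Dividing by (18),

$$(\mu+\Pi)^2+T\kappa/\sigma\lesssim\lambda^2e^{-\theta}=T^2\theta^2e^{-\theta}.$$

Thus $\Pi=-T[1+O(\theta e^{-\theta/2})]$, and the bounds on $\mathcal L$ and $ZT$ follow. ∎

*Proof of (ii).* Now $\eta=\sqrt\lambda$ is large. Each factor in (6) equals $(z-v_j)^{-1}[1+O(1/\eta)]$, uniformly in $E$. An edge of length $r\ge2$ therefore has transmission at most $(C/\eta)^{r-1}$ times that of any nearest-neighbor edge beneath it, with $C$ absolute.

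By the Cauchy-Schwarz inequality, longer edges change the form minimized in (7) by a relative amount at most $\sum_{r\ge2}r^2(C/\eta)^{r-1}=O(1/\eta)$. The remaining bonds are in series, as in other strong-dephasing limits [8,9]. Their inverse $2\times2$ forms add, and the end bonds are negligible as $N\to\infty$.

Write $\xi_B=\xi(0)$ and $\xi_A=\xi(\lambda)$. Up to a factor $1+O(1/\eta)$, a mixed bond has

$$\tau=\frac{4\eta^2}{(E^2+\eta^2)((E-\lambda)^2+\eta^2)}.$$

Since $\eta/\lambda\to0$, it concentrates at the two levels, and its form is

$$\Lambda_{AB}=\frac{4\pi\eta}{\lambda^2}\big[w(0)\xi_B^2+w(\lambda)\xi_A^2\big](1+o(1)).$$

An $AA$ bond has $\tau=4\eta^2/((E-\lambda)^2+\eta^2)^2$. The zeroth and second moments of $w\tau$ about $\lambda$ are asymptotic to $2\pi w(\lambda)/\eta$ and $2\pi\eta w(\lambda)$. The first moment is $O(\eta\|w'\|_\infty)=o(w(\lambda))$. Hence

$$\Lambda_{AA}=2\pi w(\lambda)\Big[\frac{\xi_A^2}\eta+\frac{\eta(\xi_A-\xi_B)^2}{\lambda^2}\Big](1+o(1)).$$

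In terms of the currents $(I_A,I_B)$ dual to $(\xi_A,\xi_B)$, its inverse is asymptotic to

$$\frac{\eta(I_A+I_B)^2+\lambda^2I_B^2/\eta}{2\pi w(\lambda)}.$$

The first term is negligible beside $\Lambda_{AB}^{-1}$. Adding the inverses with frequencies $2\varphi^{-2}$ and $\varphi^{-3}$, and inverting, gives

$$\Lambda[\xi]=\frac{2\pi\varphi^2\eta\,w(\lambda)}{\lambda^2}\big(\xi_A^2+\omega\xi_B^2\big)(1+o(1)).\tag{20}$$

Comparison with (5) gives the stated limits. As $\theta\to\infty$, we have $\omega\to\varphi$ and $\mu/\lambda\to0$, which gives the values of $ZT$ and $\mathcal L$. ∎

The reversal arises because all current must cross the $AA$ bonds, which transmit mainly near the suppressed $A$ level. Their resistance limits both channels in (20), so the large thermal weight of the $B$ level drops out.

## VI. Dephasing-controlled refrigerators

Take $\Delta T>0$. The chain refrigerates when $J_q<0$, consuming power $P=J_e\Delta\mu$. Its coefficient of performance is $\mathrm{COP}=-J_q/P$, with Carnot value $\mathrm{COP}_C=T/\Delta T$. By (4), cooling requires $\Pi\Delta\mu<0$. Optimizing over $\Delta\mu$ gives the standard result [20]

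$$\frac{\mathrm{COP}}{\mathrm{COP}_C}=\frac{\sqrt{1+ZT}-1}{\sqrt{1+ZT}+1},\qquad-J_q=\frac\kappa N\sqrt{1+ZT}\,\Delta T.\tag{21}$$

**Theorem 3.** *Given $\varepsilon>0$, choose $\theta$ large in (17), then $u$ large, then $N$ large. There is $c>0$, independent of $N$, with the following properties.*

(a) *At $\gamma_d=8/\lambda$ and a suitable $\Delta\mu$, every sample refrigerates with $\mathrm{COP}\ge(1-\varepsilon)\mathrm{COP}_C$ and $-J_q\ge c\Delta T/N$. In contrast, a coherent sample as in Proposition 1 that reaches $\mathrm{COP}\ge\varepsilon'\mathrm{COP}_C$, at any $\mu$, $T$ and $\Delta\mu$, has*

$$-J_q\le C_uN^{-\alpha}\Delta T/\varepsilon'.$$

(b) *For every sample there is a bias $\Delta\mu$ at which the coherent chain does not cool. At the same $\mu$, $T$, $\Delta\mu$ and $\Delta T$, one of the two dephasing strengths in Theorem 2 gives $\mathrm{COP}\ge0.119\,\mathrm{COP}_C$ and $-J_q\ge c\Delta T/N$.*

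*Proof.* (a) The dephased statement follows from Theorem 2(i) and (21). For the coherent chain,

$$\int w\,\xi^2\tau\,dE=P+\beta J_q\le P\le\beta|J_q|/\varepsilon'.$$

Also $J_q=\int w\,(E-\mu)\,\xi\,\tau\,dE$ and $w(E)(E-\mu)^2\lesssim T$. The Cauchy-Schwarz inequality gives

$$J_q^2\lesssim\frac{\beta|J_q|}{\varepsilon'}\,T\int\tau\,dE,$$

and Proposition 1 finishes the proof.

(b) The two dephased devices have opposite signs of $\Pi$. Choose one whose sign is opposite to that of the coherent coefficient $\Pi_0$, or either one if $\Pi_0=0$. Its optimal bias satisfies $\Pi_0\Delta\mu\ge0$, so the coherent chain has $J_q>0$.

The chosen device has $ZT$ either large or arbitrarily close to $1/\varphi$. Since $1+1/\varphi=\varphi$ and $(\sqrt\varphi-1)/(\sqrt\varphi+1)>0.119$, Eq. (21) gives the claim. ∎

Part (a) shows that, at any fixed fraction of the Carnot value and any given $\Delta T$, dephasing raises the attainable cooling rate by at least a constant times $N^{\alpha-1}$. Part (b) compares the devices at an identical operating point, as in Ref. [1], and shows that dephasing can create a cooling regime that was absent.

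## VII. Conclusion

At strong potential, the effects observed in Ref. [1] persist in arbitrarily long Fibonacci chains. The number of peaks and the Wiedemann-Franz violation are both unbounded, but their origins differ. The peaks reflect the whole spectral hierarchy and accumulate as the temperature falls. The Wiedemann-Franz violation and the reversal of thermopower already arise from the first levels of that hierarchy.

The results have limits. We have not evaluated the thresholds in $u$, so they do not certify the values $u=2$ and $u=4$ simulated in Ref. [1]. Theorem 1 gives only a lower bound on the number of peaks. Theorems 2 and 3 use temperatures small compared with $2u$ but large compared with the hopping. Theorem 3(b) does not identify which of the two dephasing strengths a given sample requires. Like Ref. [1], we work in linear response and neglect lattice heat conduction. Whether dephasing can take a long chain from no cooling to nearly Carnot performance at one fixed bias remains open.
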